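\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}
\title{$B_s \to K^{*0}\bar K^{*0}$ DECAYS:\\ A NULL TEST FREE OF SU(3)
  BREAKING IN THE PENGUIN MODULI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that the Standard Model pollution of the time-dependent CP
  asymmetries in $B_s\to K^{*0}\bar K^{*0}$ can be removed without knowing
  the size of the polluting amplitude. A weighted average of the CP
  parameters of the three polarizations, with weights fixed by $B_s$ and
  $B_d$ data, equals one for arbitrary SU(3) breaking in the dominant penguin
  amplitudes and in the moduli of the suppressed ones. The only hadronic
  error comes from SU(3) breaking in the relative strong phases of the
  suppressed amplitudes, to which form factors do not contribute. We bound
  its effect in closed form, identify the degenerate configurations and give
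  a version that needs only two polarizations. In an illustrative example, an
  allowance of $0.1$ rad on these phases gives an error eight times smaller
  than the customary allowance of $100\%$ on the moduli.
\end{abstract}

\maketitle

Mixing-induced CP violation in $b\to s$ penguin decays is a classic probe of
New Physics (NP)~\cite{gw}. Its reach is ultimately set by our knowledge of
the CKM-suppressed amplitude of the Standard Model (SM). For $B_q\to
K^{*0}\bar K^{*0}$, with $q=d,s$ and polarization $h=0,\parallel,\perp$, CKM
unitarity gives
\begin{equation}
  A_q^h=-t_q\,P_q^h-u_q\,G_q^h\,,
  \label{eq:amp}
\end{equation}
where $t_q=V_{tb}^*V_{tq}$ and $u_q=V_{ub}^*V_{uq}$. Here $G$ is the
GIM-suppressed penguin $P^\mathrm{GIM}$ of refs.~\cite{bs,cps}, and no
topology is neglected. If $G_s^h$ vanished, so would the CP asymmetries of the
$B_s$ decay.

Ciuchini, Pierini and Silvestrini~\cite{cps} proposed to measure $|G_d^h|$ in
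the $B_d$ decay and to allow for $100\%$ SU(3) breaking, $|G_s^h|\le
2|G_d^h|$. They removed a twofold ambiguity by requiring $|P_d^h|$ to be
compatible with $|P_s^h|$, and found an error of $0.015$ on the coefficient
$S$ for their assumed inputs. Bhattacharya, Datta, Imbeault and
London~\cite{bdil} showed that for other inputs the error on the phase reaches
$18^\circ$. They suggested computing $|G_s^h/G_d^h|$ from form factors, or
measuring it in one transverse polarization, with the weak phase set to zero,
and carrying it over to the other. Descotes-Genon, Matias and
Virto~\cite{dmv} take $|G_s^0|$ from QCD factorization. Fleischer and
Gronau~\cite{fg} assume that the complex ratio $G/P$ respects SU(3). Each of
these methods needs an input on the size of $G_s$ or of $G_s/P_s$.

The data have made such inputs harder to trust. LHCb finds longitudinal
fractions $f_L^d=0.600\pm0.028$ and $f_L^s=0.159\pm0.012$, and a ratio
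$4.92\pm0.74$ between the squared longitudinal amplitudes of $B_s$ and
$B_d$~\cite{lhcb25}. With exact SU(3) and small $G$ this ratio would be
$|V_{ts}/V_{td}|^2\simeq23$. A recent fit finds that even sizable U-spin
breaking does not describe the polarizations well~\cite{ckkn}.

In this letter we obtain the SM value of $S$ with no assumption on the
$P_s^h$ or on the moduli $|G_s^h|$. We use SU(3) only for the phase
differences among the $G^h$, and compute the error made when it fails there
too. The closest earlier idea is due to Fleischer~\cite{fleischer}, who takes
a relative strong phase between polarizations from an SU(3) partner in order
to extract a CKM angle. That phase belongs to the leading amplitude, which we
leave free. Datta and London~\cite{dl} also compare two final states to reduce
SU(3) breaking, through a double ratio of the moduli of $P$.

We assume that the $B_d$ decay is described by the SM. As usual, we neglect CP
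violation in mixing and keep only the top box in the SM mixing amplitudes. We
define
\begin{equation}
  \lambda_q^h=\eta_h\Lambda_q\,\frac{t_q}{t_q^*}\,\frac{\bar A_q^h}{A_q^h}
  =\Lambda_q\,\frac{P_q^h+z_q^*G_q^h}{P_q^h+z_qG_q^h}\,,
  \label{eq:lambda}
\end{equation}
where $\eta_h$ is the CP eigenvalue and $z_q=u_q/t_q$. We set $\Lambda_d=1$,
while $\Lambda_s\equiv\Lambda=e^{i\phi}$ allows for a NP phase common to all
polarizations. The SM corresponds to $\Lambda=1$. For the $B_s$ we write
$\lambda_h=|\lambda_h|e^{i\phi_h}$. With the sign $\eta_h$ removed, the
coefficients of the time-dependent asymmetry are
$C_h=(1-|\lambda_h|^2)/(1+|\lambda_h|^2)$ and $S_h=\sqrt{1-C_h^2}\,\sin\phi_h$.
The pollution to be controlled is $d_h=\Lambda-\lambda_h$.

Eqs.~(\ref{eq:amp}) and (\ref{eq:lambda}) give
\begin{equation}
  (\Lambda_q-\lambda_q^h)\,A_q^h=-2i\Lambda_q\,\frac{J_q}{t_q^*}\,G_q^h\,,
  \label{eq:G}
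\end{equation}
where $J_q=\mathrm{Im}(u_qt_q^*)$, and unitarity implies $J_s=-J_d$. The
dominant amplitude does not appear on the right-hand side. We take the
$A_q^h$ and the $G_d^h$ to be nonzero, and introduce the SU(3)-breaking
factors
$$
\xi_h=G_s^h/G_d^h=|\xi_h|\,e^{i\Delta_h}\,.
$$
The ratio of Eq.~(\ref{eq:G}) for $q=s$ and $q=d$ is the exact relation
\begin{equation}
  d_h=e^{i\chi}\varrho\,\xi_h\,U_h\,,\qquad
  U_h=(1-\lambda_d^h)\,\frac{A_d^h}{A_s^h}\,,
  \label{eq:master}
\end{equation}
with $\varrho=|V_{td}/V_{ts}|$. The phase $\chi$ does not depend on $h$. It
also absorbs the unobservable overall phases of the two decays and any common
part of the $\Delta_h$. The moduli $|U_h|$ and the differences of the phases
$\psi_h=\arg U_h$ are observables.

Eq.~(\ref{eq:master}) contains all that the data can say about $\Lambda$.
Indeed, take any measured $A_s^h$ and $\lambda_h$ and any $\Lambda$ of unit
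modulus. Then Eq.~(\ref{eq:G}) defines $G_s^h$, Eq.~(\ref{eq:amp}) defines
$P_s^h$, and these amplitudes reproduce the data. This is the known
reparametrization invariance~\cite{lss,bsilva}, and it shows that some
hadronic hypothesis is unavoidable. It also shows that, given a hypothesis on
the $\xi_h$, the allowed values of $\Lambda$ are exactly those for which
Eq.~(\ref{eq:master}) can be satisfied.

Consider first the hypothesis $|\xi_h|\le\kappa$, with $\kappa=2$ in
ref.~\cite{cps}. Let $\Gamma_q^h$ be the CP-averaged squared amplitudes and
$D_h=2\,\mathrm{Re}\,\lambda_d^h/(1+|\lambda_d^h|^2)$. The squared modulus of
Eq.~(\ref{eq:master}) reads
\begin{equation}
  1-\sqrt{1-C_h^2}\,\cos(\phi_h-\phi)
  =|\xi_h|^2\varrho^2\,\frac{\Gamma_d^h}{\Gamma_s^h}\,(1-D_h)\,.
  \label{eq:modulus}
\end{equation}
Put $y_h=\kappa\varrho\,(\Gamma_d^h/\Gamma_s^h)^{1/2}$. Since $D_h\ge-1$, we
get $|\phi_h-\phi|\le2\arcsin y_h$ whenever $2y_h^2<1$. This is the worst case
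studied in ref.~\cite{bdil}, a rate bound of the type introduced in
ref.~\cite{glnq}. The LHCb central values give $\Gamma_s/\Gamma_d=4.92$ for
the longitudinal polarization, and
$4.92\,(0.841/0.400)(0.600/0.159)=39.0$ for the sum of the transverse ones.
With $\varrho=0.207$~\cite{pdg} and $\kappa=2$, the bound is $22^\circ$ for
$h=0$ and $7.6^\circ$ for at least one transverse polarization. Measuring
$D_h$ will lower these numbers, but they will still grow with the value chosen
for $\kappa$.

We now discard the modulus of Eq.~(\ref{eq:master}) and use its phase. If the
$\Delta_h$ are equal, the three measured points $\lambda_h$ of the complex
plane are seen from the unknown point $\Lambda$ under the known angles
$\psi_h-\psi_k$. Finding $\Lambda$ is then the three-point resection problem
of Snellius and Pothenot, which requires no distances. For $(h,j,k)$ a cyclic
permutation of the polarizations, define
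\begin{equation}
  W_h=e^{-2i\psi_h}(\lambda_j-\lambda_k)^*\,,\qquad W=\sum_hW_h\,.
  \label{eq:weights}
\end{equation}
For $W\neq0$, define also
\begin{equation}
  \hat\Lambda=\sum_h w_h\lambda_h\,,\qquad w_h=W_h/W\,.
  \label{eq:hat}
\end{equation}
The weights depend only on differences of the $\psi_h$, so $\hat\Lambda$ is an
observable. It involves no branching ratio, form factor or CKM element.

Our main result is the following. \emph{If the $\Delta_h$ are equal and
$W\ne0$, then $\hat\Lambda=\Lambda$ for all values of $P_d^h$, $P_s^h$ and
$|\xi_h|$. If the $\Delta_h$ lie in an interval of length $\Delta$, and
$\Delta\sum_h|w_h|<1$, then}
\begin{equation}
  |\hat\Lambda-\Lambda|\le
  \frac{\Delta\sum_h|w_h|\,|\hat\Lambda-\lambda_h|}{1-\Delta\sum_h|w_h|}\,.
  \label{eq:main}
\end{equation}
Apart from $\Delta$, everything on the right-hand side is measured.

To prove this, choose $\chi$ so that $|\Delta_h|\le\Delta/2$.
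Eq.~(\ref{eq:master}) implies $d_h=e^{2i(\chi+\psi_h+\Delta_h)}d_h^*$, whatever
the value of $|\xi_h|$. Hence
\begin{align}
  W(\Lambda-\hat\Lambda)&=\sum_hW_h\,d_h\nonumber\\
  &=e^{2i\chi}\sum_h e^{2i\Delta_h}\,[\,d_h(\lambda_j-\lambda_k)\,]^*\,.
  \label{eq:step}
\end{align}
Now $\lambda_j-\lambda_k=d_k-d_j$, and the cyclic sum $\sum_hd_h(d_k-d_j)$
vanishes identically. We may therefore replace $e^{2i\Delta_h}$ by
$e^{2i\Delta_h}-1$ in Eq.~(\ref{eq:step}). This proves the first statement.
Since $|e^{2i\Delta_h}-1|\le\Delta$ and $|\lambda_j-\lambda_k|=|W_h|$, it also
gives
$$
|\hat\Lambda-\Lambda|\le\Delta\sum_h|w_h|\,|d_h|\,.
$$
Inserting $|d_h|\le|\hat\Lambda-\lambda_h|+|\hat\Lambda-\Lambda|$ yields
Eq.~(\ref{eq:main}). No expansion in $G/P$, in CKM factors or in SU(3) breaking
has been made.

The null test $\hat\Lambda=1$ can be read as a prediction for $S_h$. The $w_h$
do not change when all the $\lambda_h$ are multiplied by the same complex
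number. Thus $\lambda_h/\hat\Lambda$ depends only on the $\psi_h$, on the
direct asymmetries and on the differences $\phi_h-\phi_k$. For $\Delta=0$ the
SM predicts
\begin{equation}
  S_h=\sqrt{1-C_h^2}\;\sin\arg(\lambda_h/\hat\Lambda)\,,
  \label{eq:S}
\end{equation}
where the right-hand side is independent of the common phase being tested.
Furthermore $|\hat\Lambda|=1$ must hold for any $\phi$, which checks the
hypothesis on the data themselves.

We next determine when $W$ vanishes. For $\Delta=0$ and $d_h\neq0$ we have
$e^{-2i\psi_h}=e^{2i\chi}d_h^*/d_h$. Up to a phase, $W$ is then the determinant
with rows $(d_h^*/d_h,\,d_h^*,\,1)$. Dividing each row by $d_h^*$ gives rows
$(1/d_h,\,1,\,1/d_h^*)$, so $W=0$ if and only if the three points $1/d_h$ are
collinear. Equivalently, $\Lambda$ and the three $\lambda_h$ lie on one circle
or line, the surveyor's danger circle. This includes the case
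$\lambda_\parallel=\lambda_\perp$, which is expected if one of the two
transverse helicity amplitudes is negligible. A version of the method that
uses only two polarizations is therefore needed.

It is obtained by imposing $|\Lambda|=1$. Let
$\theta=\psi_h-\psi_k+\Delta_h-\Delta_k$. Eq.~(\ref{eq:master}) requires
$e^{-i\theta}d_hd_k^*$ to be real and non-negative. Using
$d_hd_k^*=1+\lambda_h\lambda_k^*-\Lambda\lambda_k^*-\Lambda^*\lambda_h$, the
vanishing of the imaginary part becomes
\begin{align}
  |b|\sin(\phi+\arg b)&=\mathrm{Im}\left[e^{i\theta}
    (1+\lambda_h^*\lambda_k)\right],\nonumber\\
  b&=e^{i\theta}\lambda_h^*-e^{-i\theta}\lambda_k^*\,.
  \label{eq:two}
\end{align}
For $b\neq0$ there are at most two solutions for $\phi$. If $b=0$, then
$\lambda_h=e^{2i\theta}\lambda_k$ and the right-hand side equals
$(1-|\lambda_h|^2)\sin\theta$. The equation can thus reduce to $0=0$ only if
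$\lambda_h=\lambda_k$ or $C_h=C_k=0$. In every other case, for $\Delta=0$, two
polarizations fix $\phi$ up to a twofold ambiguity. This uses a single real
hadronic condition, the least that reparametrization invariance permits.

For $\Delta>0$, the exact allowed set is found by varying $\theta$ within
$\pm\Delta$ of $\psi_h-\psi_k$ and keeping the solutions with
$e^{-i\theta}d_hd_k^*\ge0$. Since
$$
\frac{\partial\arg d_h}{\partial\phi}=\mathrm{Re}\,\frac{\Lambda}{d_h}
=\frac{1+\Pi_h}{2}\,,\qquad \Pi_h=\frac{1-|\lambda_h|^2}{|d_h|^2}\,,
$$
the error on a solution with $\Pi_h\ne\Pi_k$ is $2\Delta/|\Pi_h-\Pi_k|$ to
first order in $\Delta$.

There is also a bound that survives large phase breaking and remains useful
when $\lambda_h$ and $\lambda_k$ are not resolved experimentally. Reduce
$\psi_h-\psi_k$ to $[-\pi,\pi]$ and let $\Theta$ be the smaller of $\pi/2$ and
$|\psi_h-\psi_k|-\Delta$. \emph{If $\Theta>0$, then for all values of the
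$|\xi_h|$}
\begin{equation}
  |\Lambda-\lambda_h|\le\frac{|\lambda_h-\lambda_k|}{\sin\Theta}\,.
  \label{eq:sines}
\end{equation}
This is immediate if $d_h$ or $d_k$ vanishes. Otherwise the angle $\vartheta$
between them is at least $\Theta$, and
$$
|\lambda_h-\lambda_k|^2=|d_h|^2\sin^2\vartheta
+\left(|d_k|-|d_h|\cos\vartheta\right)^2.
$$
The right-hand side is at least $|d_h|^2\sin^2\Theta$ for
$\vartheta\le\pi/2$, and at least $|d_h|^2$ for $\vartheta\ge\pi/2$. By
Eq.~(\ref{eq:sines}), an experimental limit on the polarization dependence of
CP violation becomes a limit on the SM pollution itself.

Our method replaces $\kappa$ by $\Delta$, on which ref.~\cite{cps} assumes
nothing. The reason to prefer $\Delta$ is that it receives no contribution
from form factors, decay constants or phase space. In the QCD factorization
estimate of ref.~\cite{bdil}, at $\mathcal{O}(\alpha_s)$, $\xi_h$ is a ratio
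of form factors and masses, equal to $0.87\pm0.19$ for the longitudinal and
$0.79\pm0.16$ for the transverse polarizations. These factors are positive, so
they drop out of our relations together with their errors. A nonzero $\Delta$
can come from the odd moments of the $K^*$ distribution amplitudes, the first
of which is a few per cent~\cite{bj}, and from higher-order and power
corrections. The endpoint-divergent annihilation terms that affect $P$ cancel
in $G$ at this order~\cite{dmv}. These arguments motivate a small $\Delta$ but
do not prove it, since no factorization theorem covers the transverse
amplitudes. For this reason we keep $\Delta$ as a parameter. One can always
impose the conditions on $\kappa$ and $\Delta$ together, and the allowed set
is then never larger than with $\kappa$ alone.

Let us turn to the measurements. The $\lambda_q^h$ and the relative phases of
the $A_q^h$ follow from tagged time-dependent angular analyses of the two
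decays, as already envisaged in ref.~\cite{cps}. LHCb has performed such an
analysis for the $B_s$, with a common CP-violating phase~\cite{lhcb18}. The
interference terms fix the amplitudes up to one overall twofold
ambiguity~\cite{lss}, which for the $B_d$ reverses the signs of all the $D_h$.
It can be removed through the interference with the $K\pi$ $S$ wave, as in
$B\to J/\psi K^*$~\cite{babar}. No comparison of $|P_d^h|$ with $|P_s^h|$ is
then needed.

We know of no tagged measurement of the $B_d$ decay, so our numerical example
is only illustrative. We give the longitudinal ($L$) and transverse ($T$)
polarizations the $B_d$ asymmetries assumed in ref.~\cite{cps}, $C=0.13$ and
$S=-0.12$, with $D=0.9842$. We take the rate ratios $4.92$ and $39.0$ from
LHCb. We generate the $B_s$ asymmetries with $\phi=0$ and $\xi_h=1$, choosing
$(C_h,S_h)$ antiparallel to the $B_d$ values as SU(3) suggests. To first order
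in these asymmetries, Eq.~(\ref{eq:modulus}) gives
\begin{gather*}
  (C_h,S_h)=R_h\,(-c,\,s)\,,\quad c=0.735\,,\quad s=0.678\,,\\
  R_L=0.0166\,,\qquad R_T=0.00589\,.
\end{gather*}
Here $\psi_L=\psi_T$ and $\lambda_\parallel=\lambda_\perp$, so neither
Eq.~(\ref{eq:main}) nor Eq.~(\ref{eq:sines}) applies and we rely on the
two-polarization form. To the same order $d_h=C_h+i(\phi-S_h)$, and the angle
$\theta=\arg(d_L/d_T)$ obeys
\begin{equation}
  \tan\theta=\frac{c\,(R_L-R_T)\,\phi}{R_LR_T-s\,(R_L+R_T)\,\phi+\phi^2}\,.
  \label{eq:example}
\end{equation}
The two hypotheses are $|\theta|\le\Delta$ and $|\phi-sR_h|\le
R_h\sqrt{\kappa^2-c^2}$. The resulting intervals are given in
Tab.~\ref{tab:example}.

\begin{table}[!tb]
\begin{center}
\begin{tabular}{ccc}
\hline\hline
$\kappa$ & $\Delta$ (rad) & allowed $\phi$ ($10^{-3}$ rad)\\
\hline
$2$ & unrestricted & $[-7.0,\ 14.9]$\\
$10$ & unrestricted & $[-55,\ 63]$\\
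\hline
$3$ & $0.2$ & $[-5.4,\ 1.9]$\\
$10$ & $0.1$ & $[-1.6,\ 1.1]$\\
$10$ & $0.05$ & $[-0.7,\ 0.6]$\\
$10$ & $0$ & $0$\\
\hline\hline
\end{tabular}
\end{center}
\caption{Full theoretical range of $\phi$ in the example, without experimental
  errors. The first row is the hypothesis of ref.~\cite{cps}.}
\label{tab:example}
\end{table}

For $\Delta=0.1$ the interval is eight times shorter than under the hypothesis
of ref.~\cite{cps}, although the moduli may now be enhanced by a factor of ten.
In the last four rows the endpoints do not depend on $\kappa$. Its only role is
to remove a distant second branch, which requires $|\xi_T|\gtrsim11$ for
$\Delta=0.1$ and $|\xi_T|\gtrsim3.8$ for $\Delta=0.2$.

The gain has two costs. The first is statistical. Suppose that $C_h$ and $S_h$
have independent errors $\sigma/\sqrt{f_h}$, where $f_h$ are the $B_s$
polarization fractions. Linear propagation in the example gives an error
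$$
\sigma\,\frac{\left[1/(f_LR_L^2)+1/(f_TR_T^2)\right]^{1/2}}
{c\,(1/R_T-1/R_L)}\simeq3\sigma
$$
on $\phi$. The error on $\psi_L-\psi_T$ must be included too, and it enters in
the same way as $\Delta$. The method thus pays off once $\sigma$ is well below
the pollution. This happens earliest for large $B_d$ asymmetries, where the
bound on the moduli is weakest~\cite{bdil}. For $D=0$, for instance, the $R_h$
are eight times larger than above.

The second cost is a blind direction. A CP-violating NP amplitude with the same
strong phases as the $G_s^h$ only multiplies the $\xi_h$ by real numbers, and
leaves $\hat\Lambda=1$. It must be searched for with Eq.~(\ref{eq:modulus}). A
new phase in $B_s$ mixing is instead measured by $\hat\Lambda$. So is a new
weak phase multiplying all the $P_s^h$: it changes $\Lambda$ and $z_s$ in
Eq.~(\ref{eq:lambda}), and the value of $z_s$ does not enter
Eq.~(\ref{eq:hat}).

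The same approach applies to any two or three interfering amplitudes of
definite CP. The $(K^+\pi^-)(K^-\pi^+)$ final state contains six of them once
the $K\pi$ $S$ wave is included~\cite{lhcb19}. Of their five relative phases,
one fixes $\phi$ and four test the hypothesis on the $\Delta_h$. The $S$ wave
also reduces the need for tagging. In the untagged $B_s$ rate at $t=0$, a
CP-even amplitude $e$ and the CP-odd vector-scalar amplitude $o$ interfere with
coefficient $A_s^eA_s^{o*}(1-\nu_e)$, where $\nu_e=\lambda_e\lambda_o^*$. Its
real and imaginary parts are both accessible, because the phase between the
$S$ and $P$ waves varies with the $K\pi$ mass. Suppose that $\Delta=0$ and
$W\ne0$ for three CP-even amplitudes. Since the weights are invariant under a
common rescaling, Eq.~(\ref{eq:hat}) evaluated on the $\nu_e$ returns
$\Lambda\lambda_o^*$. In the SM this predicts $\lambda_o$, and hence the three
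$\lambda_e$, with no assumption on $G_s^o$. Tagged $B_s$ data are needed only
for the amplitudes $A_s^h$, whose errors multiply the small quantities
$1-\nu_e$.

The method does not extend to $K^0\bar K^0$, which has a single amplitude. Nor
does it extend to $K^{*0}\bar K^0$ and $\bar K^{*0}K^0$ reconstructed from
charged $K^*$ daughters, since these two final states do not interfere.

To summarize, we have derived an exact null test of the SM in $B_s\to
K^{*0}\bar K^{*0}$ that is insensitive to SU(3) breaking in the dominant
penguins and in the moduli of the GIM penguins. It dispenses with the input on
the size of the polluting amplitude required by earlier methods. Its hadronic
error is governed by the breaking $\Delta$ of relative strong phases, through
Eqs.~(\ref{eq:main}), (\ref{eq:two}) and (\ref{eq:sines}). We have not
computed $\Delta$ from QCD, but the data can test the hypothesis that it is
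small. Applying the method requires polarization-dependent CP parameters for
the $B_s$ decay and a tagged angular analysis of $B_d\to K^{*0}\bar K^{*0}$.

\end{document}
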